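# Horizons in noncompact fill-ins via one area minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao and Park gave criteria for a complete metric of nonnegative scalar curvature on $S^2\times(-\infty,0]$ to contain a closed minimal surface homologous to the boundary. We give a simpler proof of their theorem, at full strength. We minimize area in the metric $\eta^{-2}g$, where $\eta$ is a cutoff function. The minimizers have small Willmore energy, and either one of them is a horizon or they escape to infinity. The proof uses no $\mu$-bubbles, no mass theorem with arbitrary ends, and no noncompact limit surface.

## 1. Introduction

Let $\Sigma$ be a 2-sphere, let $N=\Sigma\times(-\infty,0]$, and identify $\Sigma$ with $\partial N$. Throughout, $g$ is a complete metric on $N$ with scalar curvature $R\ge0$. The boundary has induced metric $\sigma$ and outward mean curvature $H>0$.

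Let $\mathcal S$ be the set of closed embedded surfaces in $N$ homologous to $\Sigma$. A *horizon* is a minimal surface in $\mathcal S$. Put
$$
A=\inf_{S\in\mathcal S}|S|,\qquad
A_{-\infty}=\lim_{s\to-\infty}\ \inf\{|S|: S\in\mathcal S,\ S\subset\Sigma\times(-\infty,s]\}.
$$

An *admissible extension* of $(\Sigma,\sigma,H)$ is an asymptotically flat manifold $E$, diffeomorphic to $\mathbb R^3$ minus a ball, with nonnegative scalar curvature and outer-minimizing boundary with data $(\sigma,H)$. Asymptotically flat means that the metric is $\delta_{ij}+O_2(|x|^{-\tau})$ for some order $\tau>\frac12$, with integrable scalar curvature. The Bartnik mass $\mathfrak m_B(\Sigma,\sigma,H)$ is the infimum of the ADM masses $\mathfrak m(E)$ of admissible extensions.

**Theorem** (Miao–Park [MP]). *The manifold $(N,g)$ has a horizon in each of the following cases.*

(i) *The metric $\sigma$ is round, and*
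$$A_{-\infty}^{1/2}>|\Sigma|^{1/2}\Big[1-\frac{(\int_\Sigma H)^2}{16\pi|\Sigma|}\Big].$$

(ii) *The metric $\sigma$ has positive Gauss curvature, and*
$$A_{-\infty}^{1/2}>\frac1{\sqrt{4\pi}}\int_\Sigma(H_0-H),$$
*where $H_0$ is the mean curvature of the isometric embedding of $(\Sigma,\sigma)$ in $\mathbb R^3$.*

(iii) $A_{-\infty}\ge|\Sigma|$.

(iv) $\sqrt{A_{-\infty}/16\pi}>\mathfrak m_B(\Sigma,\sigma,H)$.

Cases (i)–(iii) are Theorem 1.1 of [MP], and (iv) is its Theorem 1.2. As in [MP], they follow from two facts:
$$
\text{if there is no horizon, then } A_{-\infty}=A; \tag{I}
$$
$$
\mathfrak m(E)\ge\sqrt{A/16\pi}\ \text{ for every admissible extension }E. \tag{II}
$$

### The previous proof

The only earlier proof I know is that of [MP]. It obtains (I) and (II) from two unrelated constructions.

For (I), Miao and Park solve a sequence of obstacle problems and extract a noncompact limiting minimal surface of finite area. This contradicts a theorem of Gromov and Lawson [GL, 8.11].

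For (II), they use the smoothing theorem of Lee, Lesourd and Unger for manifolds with arbitrary ends [LLU], followed by Zhu's mass–systole inequality [Z]. Zhu applies the Huisken–Ilmanen inequality to a two-parameter family of $\mu$-bubbles. To make their mean curvature small, he uses their second variation, Gromov's band-width estimate and a confinement argument. When $A=0$ he uses the positive mass theorem with arbitrary ends.

Park's later horizon criterion [Pa] also relies on Zhu's $\mu$-bubbles and the Gromov–Lawson theorem.

### What is new

One ordinary area minimization, Lemma 1, replaces both constructions. Blowing up a metric to create a barrier is a familiar device. The new observation is that, for the factor $\eta^{-2}$, the area being minimized controls the Willmore energy of the minimizer. This is the one-line estimate (3). It needs no curvature assumption and no information on the position, diameter or genus of the surface.

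The same surfaces give (I) without taking a limit of surfaces. The horizon we find is one of the minimizers.

We use no result of [MP], [Z], [LLU] or [GL]. Beyond basic minimal surface theory, we use the following classical results, each stated where it is needed:

- the Fiala–Hartman inequality for parallel curves;
- the Huisken–Ilmanen inequality, with standard approximations of metrics on $\mathbb R^3$;
- the Shi–Tam extension.

These tools also underlie the previous proof. The idea of proving (II) with Hawking masses of almost minimal surfaces is Zhu's.

## 2. The surfaces

View $N$ as a closed ball in $\mathbb R^3$ with its centre removed. A connected closed surface in the interior of $N$ is two-sided. It belongs to $\mathcal S$ if it encloses the centre, and is null-homologous otherwise. Write
$$N_j=\{x\in N: d_g(x,\Sigma)<j\}.$$

**Lemma 1.** *There are connected surfaces $S_j\in\mathcal S$, $j=1,2,\dots$, in the interior of $N$ such that:*

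(a) $|S_j|\le|\Sigma|$ *and* $|S_j|\to A$;

(b) $\int_{S_j}H^2\le4|\Sigma|/j^2$;

(c) $S_j\cap N_j$ *is minimal and stable.*

*Proof.* By completeness there is a smooth, compactly supported $\zeta:N\to[0,1]$ with $\zeta=1$ on $N_j$ and $|\nabla\zeta|\le1/(2j)$. Choose a regular value $c\in(0,\frac12)$ and put $\eta=(\zeta-c)/(1-c)$. Then
$$\eta\le1,\qquad \eta=1\text{ on }N_j,\qquad|\nabla\eta|\le1/j.$$
Moreover, $\{\eta\ge0\}$ is compact and $\nabla\eta\ne0$ on $\{\eta=0\}$.

On $\{\eta>0\}$ let $\hat g=\eta^{-2}g$. A surface with $g$-unit normal $\nu$ and $g$-mean curvature $H$ has $\hat g$-mean curvature
$$\hat H=\eta H-2\partial_\nu\eta. \tag{1}$$
For small $\delta>0$, the compact domain $W=\{\eta\ge\delta\}$ therefore has strictly $\hat g$-mean-convex boundary. Indeed, $\hat H=H>0$ on $\Sigma$. On $\{\eta=\delta\}$ we have $\hat H=\delta H+2|\nabla\eta|$, where $H$ stays bounded and $|\nabla\eta|$ stays bounded away from zero as $\delta\to0$.

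In a compact 3-manifold with strictly mean-convex boundary, every nonzero class in $H_2$ contains a cycle of least area, supported on a smooth closed embedded stable minimal surface in the interior (see [Fe], [L]). Apply this to the class of $\Sigma$ in $(W,\hat g)$. Let $S_j$ be a component of the minimizer that is not null-homologous in $N$. Comparison with $\Sigma$ gives
$$|S_j|\le\int_{S_j}\eta^{-2}=|S_j|_{\hat g}\le|\Sigma|. \tag{2}$$

Any fixed $S\in\mathcal S$ is homologous to $\Sigma$ within $N_j$ for large $j$. The same comparison then gives $A\le|S_j|\le|S|$. This proves (a).

Since $\hat H=0$ on $S_j$, (1) and (2) give
$$\int_{S_j}H^2=4\int_{S_j}\eta^{-2}(\partial_\nu\eta)^2\le\frac4{j^2}\,|S_j|_{\hat g}\le\frac{4|\Sigma|}{j^2}. \tag{3}$$
This is (b). Part (c) holds because $\hat g=g$ on $N_j$. ∎

## 3. Proof of (I)

Let $\gamma$ be a smooth simple closed curve in a complete oriented surface with Gauss curvature $K$. Put $U_s=\{d(\cdot,\gamma)<s\}$, and let $\ell(s)$ be the length of $\{d(\cdot,\gamma)=s\}$.

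**The Fiala–Hartman inequality** ([Fi], [Ha], [ShT]; see also [X, Lemma 2.1], applied on both sides of $\gamma$). *Suppose that $\gamma$ separates the surface. For almost every $s>0$, the boundary of $U_s$ is piecewise smooth and*
$$\ell(s)\le2|\gamma|+\int_0^s\Big(2\pi\chi(U_t)-\int_{U_t}K\Big)dt. \tag{4}$$

For smooth parallel curves this is the first variation of length combined with Gauss–Bonnet. The cut locus only decreases length.

The next lemma is a form of an inequality of Xu [X, Theorem 1.2(1)]. The method goes back to Pogorelov [Po] and Gromov–Lawson [GL]. We include the proof.

**Lemma 2.** *Let $\gamma$ be a smooth simple closed curve in a closed connected oriented surface $S$, and let $r>0$. Suppose that*
$$\int_S\big(|\nabla\varphi|^2+K\varphi^2\big)\ge0 \tag{5}$$
*for all Lipschitz $\varphi$ vanishing outside $U_r$. If $\gamma$ separates $S$, suppose also that neither side is contained in $U_r$. Then $|U_r|\le4r|\gamma|$.*

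*Proof.* Suppose first that $\gamma$ separates. For almost every $t<r$, the surface $U_t$ is connected and has a boundary curve on each side of $\gamma$. Hence $\chi(U_t)\le0$. Put $\varphi=(r-d(\cdot,\gamma))_+$. Integrating (4) over $0<s<r$, and then using (5), gives
$$
|U_r|\le2r|\gamma|-\frac12\int K\varphi^2
\le2r|\gamma|+\frac12\int|\nabla\varphi|^2
=2r|\gamma|+\frac12|U_r|.
$$

If $\gamma$ does not separate, cut $S$ along $\gamma$ and glue copies end to end to form an infinite cyclic cover. A lift of $\gamma$ separates the cover into two unbounded sides, and its $r$-neighbourhood projects onto $U_r$. Inequality (5) holds for functions $\varphi$ vanishing outside this neighbourhood: apply (5) on $S$ to $(\sum\varphi^2)^{1/2}$, with the sum taken over each fibre. So the same computation applies in the cover. ∎

*Proof of (I).* Assume there is no horizon. We show that the surfaces $S_j$ leave every compact set. Lemma 1(a) then gives $A_{-\infty}\le A$, and the reverse inequality is trivial.

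Fix $T>0$. Suppose that $S=S_j$ contains a point $p\in N_T$, where $L:=(j-T)/2-2>3$. We will bound $j$ in terms of $T$. Distances and balls below are intrinsic to $S$.

Since $S$ is not a horizon, Lemma 1(c) shows that it contains a point $q\notin N_j$. Thus $d(p,q)\ge j-T$. The ball $B(p,j-T)$ lies in $N_j$. For $\varphi$ compactly supported in this ball, stability and the Gauss equation give
$$\int_S\big(|\nabla\varphi|^2+K\varphi^2\big)\ge\frac12\int_S\big(R+|\mathrm{II}|^2\big)\varphi^2\ge0,$$
where $\mathrm{II}$ is the second fundamental form.

Choose a smooth function $f$ on $S$ with $|f-d(p,\cdot)|\le1$ and $|\nabla f|\le2$. Let $s\in[3,L]$ be a regular value. A generic path from $p$ to $q$ crosses $\{f=s\}$ an odd number of times, so it crosses some component $\gamma$ an odd number of times. If $\gamma$ separates $S$, then $p$ and $q$ lie on opposite sides.

Put $r=d(p,\gamma)\in[s-1,s+1]$. The set $U_r$ lies in $B(p,2s+2)$, and $2s+2<j-T$. So (5) holds on $U_r$, and $U_r$ contains neither $p$ nor $q$. Lemma 2 gives
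$$|U_r|\le4(s+1)\,|\{f=s\}|. \tag{6}$$

Let $x$ be the point at distance $1$ from $p$ on a shortest path to $\gamma$. Then $B(x,1)\subset U_r$, and this ball is a minimal surface in the fixed bounded region $N_{T+2}$. By the monotonicity formula,
$$|U_r|\ge|B(x,1)|\ge a>0,$$
where $a$ depends only on $g$ and $T$.

(The usual proof of monotonicity applies to intrinsic balls. Extend $g$ slightly across $\Sigma$, and let $\rho$ be ambient distance from $x$. For small $t$ we have $\Delta_S\rho^2\ge4-Ct$ and $|\nabla\rho^2|\le2t$ on $B(x,t)$. Thus $V(t)=|B(x,t)|$ satisfies $(4-Ct)V\le2tV'$, so $V(t)\ge\pi t^2e^{-Ct/2}$.)

The coarea formula and (6) now give
$$
2|\Sigma|\ge\int_S|\nabla f|\ge\int_3^L\frac{a\,ds}{4(s+1)}=\frac a4\log\frac{L+1}4 .
$$
This bounds $L$, and hence $j$, in terms of $g$ and $T$. ∎

## 4. Proof of (II)

We need two standard facts about metrics on $\mathbb R^3$. Shi and Tam combined them in a similar way for compact fill-ins [ST2].

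**The Huisken–Ilmanen inequality** ([HI]; see [BM, §§3–4] for this setting). *Let $h$ be a smooth metric on $\mathbb R^3$, asymptotically flat of order $1$. Let $D$ be a bounded domain with smooth connected boundary $S$. Suppose that $R_h\ge0$ outside $D$ and $\int_SH^2\le16\pi$. Let $\alpha(h)$ be the least perimeter of a bounded set containing $D$. Then*
$$\mathfrak m(h)\ge\sqrt{\frac{\alpha(h)}{16\pi}}\Big(1-\frac1{16\pi}\int_SH^2\Big). \tag{7}$$

This is the inequality between the ADM mass and the Hawking mass of the boundary $S'$ of the minimizing hull of $D$. That surface satisfies $|S'|=\alpha(h)$ and $\int_{S'}H^2\le\int_SH^2$. In particular, $S$ itself need not be outer-minimizing.

**Corner smoothing** ([M1, §§3 and 4.1]). *Let $h$ be an asymptotically flat metric on $\mathbb R^3$, smooth up to a closed surface $\Sigma$ from each side. Suppose that both sides induce the same metric and mean curvature on $\Sigma$, and that $R_h\ge0$ near $\Sigma$. Then there are smooth asymptotically flat metrics $h_k$ such that:*

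- *$h_k\to h$ uniformly, and in $C^2$ on compact sets disjoint from $\Sigma$;*
- *$\mathfrak m(h_k)\to\mathfrak m(h)$;*
- *$R_{h_k}\ge0$ wherever $R_h\ge0$.*

Miao assumes $R_h\ge0$ everywhere, but his construction uses it only near $\Sigma$. He mollifies $h$ in a shrinking collar, keeping the scalar curvature there above a fixed constant $-C$. One then multiplies the metric by $v^4$, where $8\Delta v+\psi v=0$ and $v\to1$ at infinity. Here $0\le\psi\le C$ equals $C$ on the collar and vanishes outside a collar twice as wide. The new scalar curvature is $v^{-4}(R+\psi)$.

We may take the $h_k$ to have order $1$. This is automatic when $h$ has order $1$, which covers cases (i) and (ii). For slower decay, apply the Schoen–Yau density theorem ([SY]; see [L, Chapter 3]). It approximates a smooth asymptotically flat metric uniformly, locally in $C^2$, and in mass by metrics of order $1$. Its construction multiplies the scalar curvature by a nonnegative function.

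*Proof of (II).* Fix $j$ with $4|\Sigma|/j^2<16\pi$. Glue $E$ to $N$ along $\Sigma$. Cut off the end of $N$ beyond $S_j$ and cap it with a ball, extending the metric smoothly in any way. This gives a metric $h$ on $\mathbb R^3$ with a corner along $\Sigma$. It has $R_h\ge0$ outside the domain $D$ bounded by $S_j$.

We claim that $\alpha(h)\ge A$. Let $B$ be the domain bounded by $\Sigma$, and let $\Omega\supset D$ be a bounded set of finite perimeter. Since $\Sigma$ is outer-minimizing,
$$|\partial\Omega|\ge|\partial(\Omega\cap B)|+|\partial(\Omega\cup B)|-|\Sigma|\ge|\partial(\Omega\cap B)|\ge A.$$
The last step holds because $\partial(\Omega\cap B)$ lies between $S_j$ and $\Sigma$, and can be approximated in area by members of $\mathcal S$. This proves the claim.

Apply (7) to $D$ in the metrics $h_k$, and let $k\to\infty$. Uniform convergence gives $\alpha(h_k)\to\alpha(h)$. The Willmore energy of $S_j$ converges because $S_j$ is disjoint from $\Sigma$. By Lemma 1(b),
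$$\mathfrak m(E)\ge\sqrt{\frac A{16\pi}}\Big(1-\frac{|\Sigma|}{4\pi j^2}\Big).$$
Now let $j\to\infty$. ∎

## 5. Proof of the Theorem

Assume that $(N,g)$ has no horizon, so that $A_{-\infty}=A$ by (I). We show that each of the four conditions fails.

**Cases (iii) and (iv).** Since $H>0$, pushing $\Sigma$ slightly inward decreases its area. Thus $A<|\Sigma|$, and (iii) fails. Taking the infimum over $E$ in (II) shows that (iv) fails.

**Case (ii).** Embed $(\Sigma,\sigma)$ as a convex surface in $\mathbb R^3$. Write the Euclidean metric outside it as $dr^2+\sigma_r$, and let $H_0$ denote the mean curvature of the parallel surfaces $\Sigma_r$. Shi and Tam [ST1, Theorem 2.1 and Lemma 4.2] construct a function $u>0$ such that:

- the metric $u^2dr^2+\sigma_r$ is scalar-flat and asymptotically flat of order $1$;
- the mean curvature $H_0/u$ of $\Sigma_r$ in this metric equals $H$ on $\Sigma$;
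- the quantity $\frac1{8\pi}\int_{\Sigma_r}H_0(1-u^{-1})$ is nonincreasing and tends to the ADM mass $m$.

The unit normal field of the foliation has divergence $H_0/u>0$. By the divergence theorem $\Sigma$ is outer-minimizing, so the extension is admissible. By (II),
$$A^{1/2}\le4\sqrt\pi\,m\le\frac1{\sqrt{4\pi}}\int_\Sigma(H_0-H).$$
Thus (ii) fails.

**Case (i).** We use the same extension. The mass bound needed here is known ([M2], [MX]), and we derive it directly.

Let $r\ge r_0$ be the Euclidean radius, where $|\Sigma|=4\pi r_0^2$. The scalar-flat equation is
$$2r\,\partial_ru=u^2\Delta_{S^2}u+u-u^3.$$
Let $b(r)$ and $\bar u(r)$ be the averages of $1/u$ and $u$ over the unit sphere. Dividing by $u^2$, averaging, and using Jensen's inequality gives
$$2rb'=\bar u-b\ge\frac1b-b.$$
Hence $r(1-b^2)$ is nonincreasing. The third property above says that $r(1-b)\to m$, so $r(1-b^2)\to2m$. Since $b(r_0)=\frac1{8\pi r_0}\int_\Sigma H$, we obtain
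$$
A^{1/2}\le4\sqrt\pi\,m\le2\sqrt\pi\,r_0\big(1-b(r_0)^2\big)=|\Sigma|^{1/2}\Big[1-\frac{(\int_\Sigma H)^2}{16\pi|\Sigma|}\Big].
$$
Thus (i) fails. ∎
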